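\documentclass{article}
\usepackage{amsthm,a4wide}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{Step}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Hb}{\overline{H}}
\DeclareMathOperator{\tr}{trace}

\begin{document}
\title{A Short Proof of Convergence for Multiscale Control Problems with Non-Gaussian Stochastic Volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bardi, Cesaroni, and Scotti proved that the value function of a control problem whose volatility depends on a fast Ornstein-Uhlenbeck process with jumps converges to the solution of an averaged Hamilton-Jacobi-Bellman equation. We give a short proof, which consists in integrating the dynamic programming principle against the invariant measure of the fast process. It uses no cell problem, no ergodic theorem, and no integro-differential equation. It also covers volatilities driven by a subordinator.
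\end{abstract}

\section{Introduction}
This note concerns the two-scale control system
\begin{equation}\label{sde}
\begin{cases}
dX(s)=f(X(s),Y_\eps(s^-),u(s))\,ds+\sigma(X(s),Y_\eps(s^-),u(s))\,dW(s), & X(t)=x\in\R^n,\\
dY_\eps(s)=-\frac1\eps Y_\eps(s^-)\,ds+dZ\left(\frac s\eps\right), & Y_\eps(t)=y\in\R,
\end{cases}
\end{equation}
driven by a Brownian motion $W$ and an independent pure jump L\'evy process $Z$. The control $u(\cdot)$ ranges in a compact set $U$. Given a horizon $T$, a discount rate $c\ge0$, and a utility $g$, the question is how the value function
\begin{equation}\label{value}
V^\eps(t,x,y):=\sup_{u(\cdot)}\E\big[e^{c(t-T)}g(X(T))\big],\qquad 0\le t\le T,
\end{equation}
behaves as $\eps\to0$.

In finance $X$ stands for prices or wealth, and $Y_\eps$ for a factor governing the volatility. The model joins the fast mean reversion advocated by Fouque, Papanicolaou, and Sircar \cite{FPS} to the jump-driven volatility of Barndorff-Nielsen and Shephard \cite{BNS}. Following the treatment of diffusive volatility in \cite{BCM}, Bardi, Cesaroni, and Scotti \cite[Thm.~6.1]{BCS} showed that $V^\eps$ converges locally uniformly to the unique viscosity solution with quadratic growth of the \emph{effective problem}
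\begin{equation}\label{eff}
\begin{cases}
-V_t+\Hb(x,DV,D^2V)+cV=0 & \text{in }(0,T)\times Q,\\
V(T,\cdot)=g & \text{in }Q.
\end{cases}
\end{equation}
Here $Q:=[0,\infty)^n$ and, with $\mu$ denoting the invariant measure of $Y_\eps$,
\begin{equation}\label{H}
\begin{aligned}
\Hb(x,p,M)&:=\int_\R H(x,y,p,M)\,\mu(dy),\\
H(x,y,p,M)&:=\min_{u\in U}\Big\{-\tfrac12\tr\big(\sigma\sigma^T(x,y,u)M\big)-f(x,y,u)\cdot p\Big\}.
\end{aligned}
\end{equation}

Their proof works on the integro-differential equation solved by $V^\eps$. A Liouville theorem, built on a Lyapunov function and a nonlocal strong maximum principle \cite{Ci}, removes the variable $y$ from the limit. Exponential ergodicity \cite{Ku} and an Abelian estimate control the solutions of an approximate cell problem. These solutions and the Lyapunov function then enter the perturbed test function method of Evans \cite{Ev}. Correctors are also the basis of later results on related models \cite{BK,ZZZ}. The paper \cite{ZZZ} contains in addition a probabilistic proof through a Poisson equation, for smooth data in which the control and the fast variable appear in separate summands.

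We prove the whole of the theorem of \cite{BCS} without these tools, see Theorem~\ref{main}. The argument has two ingredients. First, two copies of $Y_\eps$ with the same noise approach each other at rate $1/\eps$. By Gronwall's lemma, $V^\eps$ is then close to its average $v^\eps:=\int V^\eps\mu(dy)$. Second, passing to this average amounts to starting the fast process in equilibrium. Then $Y_\eps(s)$ has law $\mu$ at all times, and It\^o's formula for a test function of $(t,x)$ alone produces $\Hb$, \emph{for every $\eps$}. No oscillation is left to be corrected. Besides elementary stochastic calculus, we quote the existence of $\mu$, the dynamic programming principle for fixed $\eps$, and the basic comparison and stability results of \cite{CIL} for local equations.

Several devices are borrowed. Contraction of the fast dynamics is a familiar tool in averaging, and appears for control problems in \cite{GT,Sw,ZZZ}. Freezing the slow variable over a short time goes back to Khasminskii \cite{Kh}. Controls that are feedbacks of the fast variable occur in \cite{Kus} and \cite[Rem.~6.3]{BCS}. Passing to the limit by monotonicity and consistency is the idea of Barles and Souganidis \cite{BS}. Our contribution is to apply this idea to the $\mu$-average of the dynamic programming principle.

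The shorter proof also needs fewer hypotheses. We ask of the L\'evy measure only a logarithmic moment at infinity. In particular $Z$ may be a subordinator, as in \cite{BNS}. This case is excluded in \cite{BCS} because the strong maximum principle fails for it.

Sections \ref{s2} and \ref{s3} list the hypotheses on the slow and the fast equation. Section \ref{s4} averages the dynamic programming principle, and Section \ref{s5} deals with $\Hb$. The convergence theorem is proved in Section \ref{s6}, and Section \ref{s7} gives an example.

\section{Assumptions on the control system}\label{s2}
Vectors and matrices carry the Euclidean norm, and $\sigma_i$ is the $i$-th row of $\sigma$.

\begin{assumption}\label{A1}
The set $U$ is a compact subset of a Euclidean space.\footnote{A compact metric space is no more general. It is the image of the Cantor set under a continuous map with a Borel right inverse, through which the controls can be lifted.} The functions $f,\sigma$ are continuous on $\R^n\times\R\times U$, and
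\begin{equation}\label{lip}
|f(x,y,u)-f(x',y',u)|+|\sigma(x,y,u)-\sigma(x',y',u)|\le L|x-x'|+L(1+|x|)|y-y'|.
\end{equation}
Both $f_i$ and $\sigma_i$ vanish where $x_i=0$. The utility $g$ is continuous on $Q$ and $|g(x)|\le K(1+|x|^2)$.
\end{assumption}

These are the hypotheses of \cite{BCS}, weakened by the factor $1+|x|$, which accommodates coefficients such as $x\sigma_0(y)$. The set $\U$ of admissible controls consists of the $U$-valued processes that are progressively measurable for the augmented filtration of the noises $W(s),Z(s/\eps)$. Throughout, $(X,Y_\eps)$ is the solution of \eqref{sde} with data $(t,x,y)$ and control $u\in\U$. The letter $C$ denotes constants that never depend on $\eps$, $y$, or the control.

Assumption \ref{A1} gives
\begin{equation}\label{lin}
|f_i(x,y,u)|+|\sigma_i(x,y,u)|\le L|x_i|.
\end{equation}
Hence $X_i$ solves a linear equation with bounded random coefficients. It is thus $x_i$ times a stochastic exponential, and $X$ stays in $Q$ if $x\in Q$. By \eqref{lin} the usual moment estimates take the form
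\begin{equation}\label{mom}
\E|X(s)|^4\le C|x|^4,\qquad \E|X(s)-x|\le C|x|\sqrt{s-t},\qquad t\le s\le T.
\end{equation}

A viscosity solution of \eqref{eff} is a function $V\in C([0,T]\times Q)$ with $V(T,\cdot)=g$ and the following property. If $\psi$ is smooth, then $-\psi_t+\Hb(x,D\psi,D^2\psi)+cV$ is $\le0$ at the local maxima of $V-\psi$ and $\ge0$ at its local minima. The extrema are relative to $(0,T)\times Q$, so points of $\partial Q$ are included.

\section{The fast process}\label{s3}
\begin{assumption}\label{A2}
$Z$ is a real L\'evy process without Gaussian part, independent of $W$, whose L\'evy measure satisfies $\int_{|z|>1}\log|z|\,\nu(dz)<\infty$.
\end{assumption}

This follows from the condition $\int_{|z|>1}|z|^q\nu(dz)<\infty$ for some $q>0$, which is one of the three hypotheses on $\nu$ in \cite{BCS}. We do not use the other two.

Under Assumption \ref{A2} the process $Y_1$ has a unique invariant probability $\mu$, the law of $\int_0^\infty e^{-s}dZ(s)$, see \cite[Thm.~17.5, Cor.~17.9]{Sa}. Since $Y_\eps$ is a linear time change of $Y_1$, for every bounded Borel function $k$ we have
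\begin{equation}\label{inv}
\int_\R\E\,k(Y_\eps(s))\,\mu(dy)=\int_\R k\,d\mu,\qquad s\ge t,\ \eps>0.
\end{equation}
If $Y'_\eps$ starts from $y'$ instead of $y$, the noise cancels in the difference and
\begin{equation}\label{contr}
Y_\eps(s)-Y'_\eps(s)=e^{-(s-t)/\eps}(y-y').
\end{equation}
Note also that $Y_\eps$ depends neither on $x$ nor on the control.

\section{The averaged dynamic programming principle}\label{s4}
In this section $c=0$ and $g$ is bounded and Lipschitz, so that $|V^\eps|\le\sup|g|$.

\begin{lemma}\label{forget}
For all $t\in[0,T]$, $x,x'\in Q$, and $y,y'\in\R$,
\[
|V^\eps(t,x,y)-V^\eps(t,x',y')|\le C|x-x'|+C\sqrt\eps\,(1+|x|)\,|y-y'|.
\]
\end{lemma}
\begin{proof}
Let $X,X'$ correspond to the two initial data and to the same control, and put $m(s):=\E|X(s)-X'(s)|^2$. It\^o's isometry, \eqref{lip}, \eqref{mom}, and \eqref{contr} give
\[
m(s)\le C|x-x'|^2+C\int_t^sm(\tau)\,d\tau+C(1+|x|)^2|y-y'|^2\int_t^se^{-2(\tau-t)/\eps}d\tau .
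\]
The last integral is at most $\eps/2$. By Gronwall's lemma, $\E|g(X(T))-g(X'(T))|\le C\sqrt{m(T)}$ obeys the stated bound, whatever the control.
\end{proof}

We recall the dynamic programming principle: for $0\le t<t+h\le T$,
\begin{equation}\label{dpp}
V^\eps(t,x,y)=\sup_{u\in\U}\E\,V^\eps\big(t+h,X(t+h),Y_\eps(t+h)\big).
\end{equation}
By \cite[Thm.~2.1]{GW} this principle holds whenever the control set is compact, the payoff is bounded and continuous, the drift and the diffusion are continuous and uniformly Lipschitz in the state, and the jumps are additive, with an arbitrary L\'evy measure. We apply it to the pair $(X,Y_\eps)$, extending $g$ to $\R^n$ by reflection.\footnote{The controls in \cite{GW} are predictable and depend only on the increments of the noise after time $t$. This restriction changes neither side of \eqref{dpp}. Indeed, a control in $\U$ agrees $ds\otimes d\mathbf P$-a.e.\ with a predictable one, and conditioning on the noise up to time $t$ writes its payoff as an average of payoffs of restricted controls; see \cite[Sect.~5]{BT}.}

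Now we average over the initial value $y$. Set
\[
v^\eps(t,x):=\int_\R V^\eps(t,x,y)\,\mu(dy),\qquad
S^\eps_hw(t,x):=\int_\R\,\sup_{u\in\U}\E\,w\big(t+h,X(t+h)\big)\,\mu(dy),
\]
where $w$ is any bounded function on $[0,T]\times Q$ that is Lipschitz in $x$. The second integrand is continuous in $y$, by Lemma \ref{forget} with horizon $t+h$ and utility $w(t+h,\cdot)$. The operator $S^\eps_h$ is monotone: $w\le w'$ implies $S^\eps_hw\le S^\eps_hw'$.

\begin{proposition}\label{avg}
Let $0\le t<t+h\le T$ and $x,x'\in Q$. Then
\begin{enumerate}
\item[(i)] $|v^\eps(t,x)-v^\eps(t,x')|\le C|x-x'|$ and $|v^\eps(t,x)-v^\eps(t+h,x)|\le C|x|\sqrt h$;
\item[(ii)] $V^\eps-v^\eps\to0$ as $\eps\to0$, uniformly on compact subsets of $[0,T]\times Q\times\R$;
\item[(iii)] $v^\eps(t,x)-S^\eps_hv^\eps(t,x)\to0$ as $\eps\to0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) The first bound comes from Lemma \ref{forget}. By the same lemma and \eqref{mom}, replacing $X(t+h)$ with $x$ in \eqref{dpp} gives
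\[
\big|V^\eps(t,x,y)-\E\,V^\eps(t+h,x,Y_\eps(t+h))\big|\le C|x|\sqrt h .
\]
Integrate against $\mu(dy)$ and use \eqref{inv}.

(ii) Lemma \ref{forget} and the boundedness of $V^\eps$ yield
\begin{equation}\label{rho}
|V^\eps(t,x,y)-v^\eps(t,x)|\le C(1+|x|)\rho_\eps(y),\qquad
\rho_\eps(y):=\int_\R\min\big\{1,\sqrt\eps(|y|+|y'|)\big\}\,\mu(dy').
\end{equation}
The function $\rho_\eps$ is nondecreasing in $|y|$ and tends to $0$ pointwise by dominated convergence. So it tends to $0$ locally uniformly.

(iii) Replace $V^\eps$ with $v^\eps$ on the right of \eqref{dpp}. By \eqref{rho}, the Cauchy-Schwarz inequality, and \eqref{mom},
\[
\Big|V^\eps(t,x,y)-\sup_{u\in\U}\E\,v^\eps(t+h,X(t+h))\Big|\le C(1+|x|)\Big(\E\,\rho_\eps^2(Y_\eps(t+h))\Big)^{1/2}.
\]
Integrate against $\mu(dy)$. Jensen's inequality and \eqref{inv} give
\[
|v^\eps(t,x)-S^\eps_hv^\eps(t,x)|\le C(1+|x|)\Big(\int_\R\rho_\eps^2\,d\mu\Big)^{1/2},
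\]
which tends to $0$ by dominated convergence, since $0\le\rho_\eps\le1$.
\end{proof}

\section{The effective Hamiltonian}\label{s5}
By \eqref{lin} and dominated convergence, $\Hb$ is well defined and continuous. It is nonincreasing in $M$ and positively $1$-homogeneous in $(p,M)$. The next result takes the place of the cell problem.

\begin{proposition}[Consistency]\label{cons}
Let $\psi\in C^\infty(\R\times\R^n)$ be constant outside a compact set, and fix $(t,x)\in[0,T)\times Q$. There is a constant $C$ such that, for all $\eps>0$ and $0<h\le T-t$,
\[
\Big|S^\eps_h\psi-\psi-h\big[\psi_t-\Hb(x,D\psi,D^2\psi)\big]\Big|\le Ch^{3/2}\qquad\text{at }(t,x).
\]
\end{proposition}
\begin{proof}
Put
\[
G(s,z,y,u):=\psi_t(s,z)+f(z,y,u)\cdot D\psi(s,z)+\tfrac12\tr\big(\sigma\sigma^T(z,y,u)D^2\psi(s,z)\big).
\]
The derivatives of $\psi$ have compact support. So, by \eqref{lip} and \eqref{lin}, $G$ is bounded, and Lipschitz in $(s,z)$ uniformly in $(y,u)$. Apply It\^o's formula to $\psi(s,X(s))$ and freeze the first two arguments of $G$ at $(t,x)$. By \eqref{mom},
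\begin{equation}\label{ito}
\Big|\E\,\psi(t+h,X(t+h))-\psi(t,x)-\E\int_t^{t+h}G(t,x,Y_\eps(s),u(s))\,ds\Big|\le Ch^{3/2}.
\end{equation}
Let $k(y):=\max_{u\in U}G(t,x,y,u)=\psi_t-H(x,y,D\psi,D^2\psi)$, with the derivatives taken at $(t,x)$. We claim that
\begin{equation}\label{sel}
\sup_{u\in\U}\E\int_t^{t+h}G(t,x,Y_\eps(s),u(s))\,ds=\int_t^{t+h}\E\,k(Y_\eps(s))\,ds .
\end{equation}
The inequality $\le$ is clear. For the opposite one, fix $\eta>0$ and a dense sequence $(u_j)$ in $U$, and let $\beta(y)$ be the first $u_j$ with $G(t,x,y,u_j)>k(y)-\eta$. The map $\beta$ is Borel and $Y_\eps$ does not depend on the control, so $u(s):=\beta(Y_\eps(s))$ is admissible. This control achieves the right side of \eqref{sel} up to $\eta h$, which proves the claim.

By \eqref{inv}, the integral of \eqref{sel} against $\mu(dy)$ equals $h\int k\,d\mu=h[\psi_t-\Hb(x,D\psi,D^2\psi)]$. Together with \eqref{ito}, this is the assertion.
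\end{proof}

We turn to uniqueness. We use a barrier that blows up at $\partial Q$ and at infinity, a classical device (compare \cite[Prop.~3.1]{BCM}). It reduces the question to the following case of \cite[Thm.~8.2]{CIL}, written backward in time.

\begin{theorem}[Comparison in bounded domains \cite{CIL}]\label{cil}
Let $O\subset\R^n$ be open and bounded, and $g\in C(\overline O)$. Let $F(x,p,M)$, $x\in\overline O$, be continuous and nonincreasing in $M$. Assume that
\begin{equation}\label{struct}
F(x',\alpha(x-x'),M')-F(x,\alpha(x-x'),M)\le C\alpha|x-x'|^2
\end{equation}
whenever $\alpha>0$ and the symmetric matrices $M,M'$ satisfy $M\xi\cdot\xi-M'\xi'\cdot\xi'\le3\alpha|\xi-\xi'|^2$ for all $\xi,\xi'\in\R^n$. Let $w_1,w_2\in C([0,T]\times\overline O)$ be a viscosity subsolution and a supersolution of $-w_t+F(x,Dw,D^2w)=0$ in $(0,T)\times O$. If $w_1\le0\le w_2$ for $x\in\partial O$ and $w_1\le g\le w_2$ for $t=T$, then $w_1\le w_2$.
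\end{theorem}

\begin{proposition}[Uniqueness]\label{uniq}
Let $V_1,V_2\in C([0,T]\times Q)$ have at most quadratic growth, equal $g$ at time $T$, and solve $-V_t+\Hb(x,DV,D^2V)=0$ in $(0,T)\times(0,\infty)^n$ in the viscosity sense. Then $V_1=V_2$.
\end{proposition}
\begin{proof}
Take as $\xi,\xi'$ corresponding columns of $\sigma(x,y,u)$ and $\sigma(x',y,u)$, and sum over the columns. With \eqref{lip}, this shows that each $H(\cdot,y,\cdot,\cdot)$ satisfies \eqref{struct} with $C=\frac32L^2+L$. Hence so does $\Hb$.

Let $\Phi(x):=\sum_i(x_i^3+x_i^{-1})$, $\lambda:=3(L+L^2)$, and $B(t,x):=e^{\lambda(T-t)}\Phi(x)$. The matrix $D^2B$ is diagonal, so \eqref{lin} gives
\[
\big|f\cdot DB+\tfrac12\tr(\sigma\sigma^TD^2B)\big|\le e^{\lambda(T-t)}(L+L^2)\sum_i(3x_i^3+x_i^{-1})\le\lambda B=-B_t
\]
for all $y$ and $u$. Therefore, for $\delta>0$, the function $w_1:=V_1-\delta B$ is a subsolution and $w_2:=V_2+\delta B$ is a supersolution.

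We have $|V_1|+|V_2|\le C\Phi^{2/3}$, and $\Phi\ge R$ on the boundary of $O:=(1/R,R)^n$. Thus $w_1\le0\le w_2$ on $\partial O$ for large $R$, and Theorem \ref{cil} gives $w_1\le w_2$ in $[0,T]\times O$. Letting $R\to\infty$ and then $\delta\to0$ we get $V_1\le V_2$, which extends to $\partial Q$ by continuity. The reverse inequality is symmetric.
\end{proof}

\section{The Convergence Theorem}\label{s6}
We can now prove \cite[Thm.~6.1]{BCS} under our weaker hypotheses.

\begin{theorem}[Convergence]\label{main}
Let Assumptions \ref{A1} and \ref{A2} hold. Then \eqref{eff} has exactly one continuous viscosity solution $V$ such that $|V(t,x)|\le C(1+|x|^2)$ for some $C$. Moreover $V^\eps(t,x,y)\to V(t,x)$ as $\eps\to0$, uniformly on compact subsets of $[0,T]\times Q\times\R$.
\end{theorem}

\begin{proof}
Multiplication by $e^{c(T-t)}$ turns $V^\eps$ into the value function with $c=0$. Since $\Hb$ is homogeneous, it also turns \eqref{eff} into the problem with $c=0$. So we assume $c=0$, and uniqueness follows from Proposition \ref{uniq}. In the first two steps $g$ is bounded and Lipschitz.

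\begin{step}[Compactness]
By Proposition \ref{avg}(i) and the Arzel\`a-Ascoli theorem, every sequence $\eps\to0$ has a subsequence along which $v^\eps$ converges locally uniformly in $[0,T]\times Q$. The limit $V$ is bounded, continuous, and Lipschitz in $x$, and $V(T,\cdot)=g$. Since the $v^\eps$ are equibounded, along this subsequence
\[
\theta_\eps:=\sup_{(s,z)\in[0,T]\times Q}\frac{|v^\eps(s,z)-V(s,z)|}{1+|z|^2}\to0 .
\]
By \eqref{mom}, $|S^\eps_hv^\eps-S^\eps_hV|(t,x)\le C\theta_\eps(1+|x|^2)$. Proposition \ref{avg}(iii) then gives, along the subsequence,
\begin{equation}\label{fix}
V(t,x)=\lim_{\eps\to0}S^\eps_hV(t,x)\qquad\text{for all }0\le t<t+h\le T,\ x\in Q.
\end{equation}
\end{step}

\begin{step}[The limit solves the effective problem]
Let $\psi$ be smooth, and let $V-\psi$ have a local maximum at $(t,x)\in(0,T)\times Q$. We may assume $V(t,x)=\psi(t,x)$. Replace $\psi$ with $\zeta\psi+(1-\zeta)\sup V$, where $0\le\zeta\le1$ is a smooth cutoff with small support that equals $1$ near $(t,x)$. Then $\psi$ is constant outside a compact set, and $V\le\psi$ in all of $[0,T]\times Q$. By \eqref{fix}, monotonicity, and Proposition~\ref{cons}, at the point $(t,x)$ we have
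\[
\psi=V\le\limsup_{\eps\to0}S^\eps_h\psi\le\psi+h\big[\psi_t-\Hb(x,D\psi,D^2\psi)\big]+Ch^{3/2}.
\]
Cancel $\psi$, divide by $h$, and let $h\to0$ to obtain $-\psi_t+\Hb(x,D\psi,D^2\psi)\le0$. At a local minimum, use $\inf V$ in place of $\sup V$ and the lower bound in Proposition \ref{cons} to get the opposite inequality.

Thus $V$ solves \eqref{eff}. By uniqueness the whole family $v^\eps$ converges to $V$ locally uniformly. By Proposition \ref{avg}(ii), so does $V^\eps$.
\end{step}

\begin{step}[Utilities with quadratic growth]
Let $g$ be as in Assumption \ref{A1}. The continuous function $g/(1+|x|^4)$ vanishes at infinity, so on $Q$ it is a uniform limit of smooth functions with compact support. Hence there are bounded Lipschitz functions $g_j$ with $|g-g_j|\le(1+|x|^4)/j$. By \eqref{mom}, their value functions $V^\eps_j$ satisfy
\[
|V^\eps(t,x,y)-V^\eps_j(t,x,y)|\le C(1+|x|^4)/j ,
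\]
with $C$ independent of $\eps$ and $j$. We have shown that $V^\eps_j$ converges locally uniformly to a solution $V_j$ of \eqref{eff} with datum $g_j$. The last estimate then implies that $(V_j)$ is a Cauchy sequence for local uniform convergence, and that $V^\eps$ converges locally uniformly to its limit $V$.

Viscosity solutions on a locally compact set, here $(0,T)\times Q$, are stable under local uniform limits \cite[Lemma~6.1]{CIL}. So $V$ solves \eqref{eff}. Finally, $|V^\eps|\le C(1+|x|^2)$ by \eqref{mom}, and $V$ inherits this bound.
\end{step}
\end{proof}

\begin{remark}
The argument relies on the fast equation being free of $X$ and $u$, and on the contraction \eqref{contr}. We make no claim about the more general fast dynamics treated with correctors in \cite{BCM,BK}.
\end{remark}

\section{An application: Merton's problem with a subordinator}\label{s7}
Let $Z$ be any pure jump subordinator satisfying Assumption \ref{A2}. An instance from \cite{BNS} is the compound Poisson process with $\nu(dz)=ab\,e^{-bz}1_{\{z>0\}}dz$, for which $\mu$ is the Gamma law of shape $a$ and rate $b$. Let the wealth follow
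\[
dX(s)=X(s)\big(r+(\alpha-r)u(s)\big)\,ds+\sqrt2\,X(s)u(s)\sigma_0(Y_\eps(s^-))\,dW(s),
\]
with $\sigma_0$ bounded and Lipschitz and $U$ a compact interval. Take $c=0$ and $g(x)=x^\gamma/\gamma$, $0<\gamma<1$. Assumption \ref{A1} holds. By substitution, the function
\[
V(t,x)=e^{\gamma\kappa(T-t)}\frac{x^\gamma}{\gamma},\qquad
\kappa:=r+\int_\R\max_{u\in U}\big\{(\alpha-r)u-(1-\gamma)\sigma_0^2(y)u^2\big\}\,\mu(dy),
\]
is a classical solution of the effective equation for $x>0$, and it is continuous up to $x=0$. By Theorem \ref{main} and Proposition \ref{uniq}, it is the limit of $V^\eps$. So this formula, found in \cite[Sect.~7.2]{BCS}, remains valid when $Z$ is a subordinator.

\begin{thebibliography}{99}
\bibitem{BCM} M. Bardi, A. Cesaroni, L. Manca, Convergence by viscosity methods in multiscale financial models with stochastic volatility, \emph{SIAM J. Financial Math.} 1 (2010), 230--265.

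\bibitem{BCS} M. Bardi, A. Cesaroni, A. Scotti, Convergence in multiscale financial models with non-Gaussian stochastic volatility, \emph{ESAIM Control Optim. Calc. Var.} 22 (2016), 500--518. Numbering as in arXiv:1405.6514.

\bibitem{BK} M. Bardi, H. Kouhkouh, Singular perturbations in stochastic optimal control with unbounded data, arXiv:2208.00655.

\bibitem{BS} G. Barles, P.E. Souganidis, Convergence of approximation schemes for fully nonlinear second order equations, \emph{Asymptotic Anal.} 4 (1991), 271--283.

\bibitem{BNS} O.E. Barndorff-Nielsen, N. Shephard, Non-Gaussian Ornstein-Uhlenbeck-based models and some of their uses in financial economics, \emph{J. R. Stat. Soc. Ser. B} 63 (2001), 167--241.

\bibitem{BT} B. Bouchard, N. Touzi, Weak dynamic programming principle for viscosity solutions, \emph{SIAM J. Control Optim.} 49 (2011), 948--962.

\bibitem{Ci} A. Ciomaga, On the strong maximum principle for second order nonlinear parabolic integro-differential equations, \emph{Adv. Differential Equations} 17 (2012), 635--671.

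\bibitem{CIL} M.G. Crandall, H. Ishii, P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, \emph{Bull. Amer. Math. Soc.} 27 (1992), 1--67.

\bibitem{Ev} L.C. Evans, The perturbed test function method for viscosity solutions of nonlinear PDE, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 111 (1989), 359--375.

\bibitem{FPS} J.-P. Fouque, G. Papanicolaou, K.R. Sircar, \emph{Derivatives in Financial Markets with Stochastic Volatility}, Cambridge University Press, 2000.

\bibitem{GW} B. Goldys, W. Wu, Dynamic programming principle for stochastic control problems driven by general L\'evy noise, \emph{Stoch. Anal. Appl.} 34 (2016), 1083--1093. Numbering as in arXiv:1603.07397.

\bibitem{GT} G. Guatteri, G. Tessitore, Singular limit of two scale stochastic optimal control problems in infinite dimensions by vanishing noise regularization, arXiv:2103.16152.

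\bibitem{Kh} R.Z. Khasminskii, On the principle of averaging the It\^o's stochastic differential equations, \emph{Kybernetika} 4 (1968), 260--279.

\bibitem{Ku} A.M. Kulik, Exponential ergodicity of the solutions to SDE's with a jump noise, \emph{Stochastic Process. Appl.} 119 (2009), 602--632.

\bibitem{Kus} H.J. Kushner, \emph{Weak Convergence Methods and Singularly Perturbed Stochastic Control and Filtering Problems}, Birkh\"auser, 1990.

\bibitem{Sa} K. Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.

\bibitem{Sw} A. \'Swi\k{e}ch, Singular perturbations and optimal control of stochastic systems in infinite dimension: HJB equations and viscosity solutions, \emph{ESAIM Control Optim. Calc. Var.} 27 (2021).

\bibitem{ZZZ} Q. Zhang, Y. Zhang, A. Zhang, Singular perturbations of nonlocal HJB equations in multiscale stochastic control, arXiv:2410.22141.
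\end{thebibliography}
\end{document}
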